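\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Linear systems with cancellations]
{On exponential growth for linear systems with cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear systems on the integer lattice with signed or complex coefficients, such as the sum of the signs of the open paths in oriented percolation. The coefficients are bounded and of finite range, and each site is emptied with positive probability at each step. Their law may have atoms, so that mass can cancel exactly. We prove that on the event of survival the total mass has a nonrandom exponential growth rate, and that this rate is strictly positive when the coefficients are integers. The main step shows that survival alone implies a comparison with supercritical oriented percolation, without monotonicity, correlation inequalities or symmetry.
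\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A linear system, in the sense of Chapter IX of~\cite{Lig85} and of~\cite{Yos08}, is obtained by applying independent random matrices to a vector indexed by $\Z^d$. The most basic question about it is whether survival forces exponential growth, and if so, whether there is a definite rate. Fukushima and Yoshida~\cite{FY12} answered the first part for matrices with entries in $\{0\}\cup[1,\infty)$. For the number of open paths in oriented percolation, Garet, Gou\'er\'e and Marchand~\cite{GGM17} then proved that the rate exists, and Fukushima and Junk~\cite{FJ22} identified it as a zero temperature limit of directed polymers. These works depend on positivity, which lets one bound the mass from below by the contribution of any chosen family of paths.

In this paper we answer both parts of the question without positivity. The guiding example is the sum over directed paths with random signs, introduced by Nguyen, Spivak and Shklovskii~\cite{NSS85} to describe interference in hopping conduction, which we place on an oriented percolation cluster. On trees, where distinct branches are independent, such sums were analysed in~\cite{DES93}. On the lattice, opening a bond can destroy mass, the system can die out while the cluster is infinite, and an exponentially large entry can vanish in a single step.

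The usual way to exploit survival is the block construction of Bezuidenhout and Grimmett~\cite{BG90}, extended to attractive spin systems by Bezuidenhout and Gray~\cite{BG94}. It requires monotonicity and the FKG inequality; see Section~8.2 of~\cite{MMS25} for the obstacle created by the loss of the latter. For non-monotone systems, comparisons with percolation are typically verified in a perturbative range of parameters~\cite{BDD91,BN94}, or taken as a hypothesis~\cite{BCC26}. We derive one from survival alone, so our results hold in the entire survival phase.

\subsection{Setting and main results}
Let $\N=\{0,1,\dots\}$, let $o$ be the origin of $\Z^d$, $d\ge1$, and let $|x|$ be the sup norm of $x\in\Z^d$. Let $A=(A_{x,y})_{x,y\in\Z^d}$ be a random complex matrix such that, for some nonrandom integer $r\ge1$,
\begin{align}
&|A_{x,y}|\le r,\text{ and }A_{x,y}=0\text{ if }|x-y|>r,\label{range}\\
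&(A_{x+z,y+z})_{x,y}\text{ has the law of }A\text{ for all }z\in\Z^d,\\
&(A_{x,\cdot})_{x\in U}\text{ and }(A_{x,\cdot})_{x\in V}\text{ are independent if }\operatorname{dist}(U,V)>r.\label{dep}
\end{align}
Let $\{A_n\}_{n\in\N}$ be independent copies of $A$. Let $\{\eta_{n,x}\}$ be independent Bernoulli variables with mean $p\in(0,1)$, independent of the matrices. Starting from a nonrandom finitely supported $M_0\in\C^{\Z^d}$, define
\begin{equation}\label{evol}
M_{n+1,y}=\sum_{x\in\Z^d}M_{n,x}\,\eta_{n,x}\,A_{n,x,y}.
\end{equation}
The total mass is $|M_n|=\sum_x|M_{n,x}|$, and the event of survival is
\[
\cS=\{M_n\ne0\text{ for all }n\in\N\}.
\]
We write $\theta$ for the probability of $\cS$ when $M_0$ is the unit mass $\delta_o$ at the origin. If $\theta=0$, then by linearity $P(\cS)=0$ for every $M_0$.

\begin{thm}\label{main}
Suppose that $\theta>0$. Then there are constants $\alpha\in\R$ and $c,C>0$ such that, for every finitely supported $M_0$,
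\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1n\log|M_n|=\alpha\quad\text{almost surely on }\cS,
\end{equation}
and
\begin{equation}\label{tail}
P(\{M_n\neq0\}\setminus\cS)\le Ce^{-cn}\quad\text{for all }n\in\N.
\end{equation}
\end{thm}

Multiplying $A$ by a constant shifts $\alpha$, so its sign depends on a normalization. We use the following one:
\begin{equation}\label{gap}
\parbox{0.82\textwidth}{the entries of $A$ lie in a set $\mathbb A\subset\C$ which contains $0$ and $1$, is closed under sums and products, and has no nonzero element of modulus less than $1$.}
\end{equation}
Examples are $\Z$, $\Z[i]$ and $\{0\}\cup[1,\infty)$.

\begin{thm}\label{positive}
Suppose that $\theta>0$ and that \eqref{gap} holds. Then $\alpha>0$. Moreover, there are $c,C>0$ such that, for every finitely supported $M_0$ with entries in $\mathbb A$,
\begin{equation}\label{lower}
P(0<|M_n|<e^{cn})\le Ce^{-cn}\quad\text{for all }n\in\N.
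\end{equation}
\end{thm}

Thus every integer-valued system of the form \eqref{evol} either dies out or grows at an exact positive exponential rate. In Section~\ref{application} we apply this to linear stochastic evolutions and show that these systems die out at every critical point.

\begin{rem}
The assumption $p<1$ cannot simply be removed from Theorem~\ref{positive}, as the identity matrix shows. We do not treat infinite range or continuous time, both of which are allowed for the nonnegative systems of~\cite{FY12}.
\end{rem}

\section{Proof of Theorems~\ref{main} and~\ref{positive}}

Here is the plan. We first find a local pattern, called a \emph{mark}, which copies the mass at one site to many sites and multiplies each copy by a widely spread random factor. What descends from a mark, its \emph{cloud}, is likely to survive, and is unlikely to be cancelled at any given point. Passing from a mark to a mark in its cloud gives a random walk with a small chance of failure per step.

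The central point is that, at a suitable scale, this walk can be steered. Otherwise the cloud would look like a single diffusing particle at all large scales. The time it needs to travel a distance $R$ would then grow almost like $R^2$. The time it needs to split into two parts at distance $R$ grows almost like $R$, by gambler's ruin, and this is a contradiction. The scaling behind this heuristic is the familiar one of branching and coalescing walks~\cite{SS08}. Steering leads to a block construction, for which the use of seeds and of steering goes back to~\cite{BG90}. The block construction shows that large drops of the mass are rare. A covering argument, modelled on the proof of the ergodic theorem by Katznelson and Weiss~\cite{KW82}, then gives the limit.

We begin with a reduction. Write $\eta_{n,x}=\xi'_{n-1,x}\xi_{n,x}$, where all $\xi$'s and $\xi'$'s are independent Bernoulli variables with mean $q=\sqrt p$. Then $\widetilde M_{n,x}=M_{n,x}\xi'_{n-1,x}$ satisfies
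\[
\widetilde M_{n+1}=\widetilde M_nB_n,\qquad B_{n,x,y}=\xi_{n,x}A_{n,x,y}\xi'_{n,y},
\]
and $C^{-1}|M_{n+1}|\le|\widetilde M_n|\le|M_n|$. After conditioning on $\widetilde M_0$, it suffices to prove the theorems for $\widetilde M$, and we drop the tilde. Replacing $r$ by $3r$, we may assume that \eqref{dep} also holds for the transpose of $A$. Put
\[
\Pi_{m,n}=B_m\cdots B_{n-1},
\]
where $\Pi_{m,m}$ is the identity. The \emph{variables at $(n,x)$} are $\xi_{n,x}$, $\xi'_{n,x}$ and the row $A_{n,x,\cdot}$. Several families of variables are independent if, at each time, their sets of sites are at distance more than $r$ from each other. We assume $\theta>0$ throughout this section.

\subsection{Construction of the marks}
For $t\ge1$, call a finite set $Y\subset\Z^d$ \emph{$t$-attainable} if
\[
P(\Pi_{0,t}(o,y)\ne0\text{ for all }y\in Y)>0,
\]
and \emph{$t$-coattainable} if the same holds with $\Pi_{0,t}(y,o)$. We omit $t$ when it is arbitrary.

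\begin{prop}\label{attain}
There is $e\in\Z^d$ with $|e|>3r$ such that, for every $k$, the set $\{e,2e,\dots,ke\}$ has an attainable translate and a coattainable translate.
\end{prop}

\begin{proof}
A state supported on $k$ sites dies in the next step with probability at least $(1-q)^k$. By L\'evy's zero-one law, the size of the support tends to infinity on $\cS$. Hence
\[
\sum_yP(\Pi_{0,t}(o,y)\ne0)=\sum_yP(\Pi_{0,t}(y,o)\ne0)\longrightarrow\infty,
\]
so there are arbitrarily large attainable and coattainable sets. In particular $\Sigma=\{y:P(A_{o,y}\ne0)>0\}$ contains two distinct points $y_1,y_2$. Put $u=y_1-y_2$ and $e=4ru$. We treat attainability. The other statement follows by transposing the matrices.

We use the following rule.
\begin{equation}\label{rule}
\parbox{0.82\textwidth}{If $X$ is $s$-attainable, its points are more than $3rt$ apart, and each $Y_x$ is $t$-attainable, then $\bigcup_{x\in X}(x+Y_x)$ is $(s+t)$-attainable.}
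\end{equation}
To see this, require $\xi_{s,x}=0$ for all $x\notin X$ with $|x|\le rs$, and note that the vectors $\Pi_{s,s+t}(x,\cdot)$, $x\in X$, are independent and have disjoint supports.

The difference of an attainable pair lies in the lattice generated by $\Sigma-\Sigma$. By \eqref{rule} with $t=1$, it can be changed by any element of $\Sigma-\Sigma$ as long as its norm exceeds $3r$. Remove the points of norm at most $3r$ from the corresponding Cayley graph. All but finitely many of the remaining points lie in infinite components. Each infinite component contains a multiple of $u$, because the lattice has one end if its rank is at least two, and two ends if its rank is one. Thus some pair $\{x,x+ju\}$ with $j|u|>3r$ is attainable.

Now consider sets $x+\{n_1u,\dots,n_ku\}$ whose points are more than $3r$ apart. If one such set is attainable, we can change any one gap by $\pm u$, moving the points on one side of it by $y_1$ and the others by $y_2$. Hence every such set with $k$ points has an attainable translate. Making the gaps large and using \eqref{rule} with the pair just found doubles $k$. Since subsets of attainable sets are attainable, the claim follows.
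\end{proof}

Let $\eps\in(0,1/100)$. It will eventually be chosen as a small absolute constant.

The Kolmogorov--Rogozin inequality~\cite{Rog61} states that independent real random variables satisfy
\[
Q\Big(\sum_iX_i,h\Big)\le C\Big(\sum_i(1-Q(X_i,h))\Big)^{-1/2},
\]
where $Q(X,h)=\sup_bP(b\le X\le b+h)$ and $C$ is absolute. Let $c_1,\dots,c_k\in\C$ have modulus at least $a>0$, and let $\xi_i$ be independent Bernoulli variables with mean $q$. Applying the inequality with $h=a/3$ to the real or to the imaginary parts gives the Littlewood--Offord bound
\begin{equation}\label{LO}
\sup_{b\in\C}P\Big(\Big|b+\sum_{i=1}^kc_i\xi_i\Big|<2a\Big)\le\frac{C}{\sqrt{k\min(q,1-q)}}.
\end{equation}
Fix $k$ so that the right-hand side is at most $\eps/2$, and let $Y$ be a $t_2$-coattainable translate of $\{e,\dots,ke\}$. Take $j$ with $j|e|>3rt_2$, and let $S$ be a translate of $\{je,2je,\dots,k'je\}$. Spatial shifts are mixing, so we can fix $k'$ with
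\begin{equation}\label{surv}
P(\text{for some }s\in S,\ \Pi_{0,n}(s,\cdot)\ne0\text{ for all }n)\ge1-\eps.
\end{equation}
By Proposition~\ref{attain}, the translate can be chosen so that $S+Y$ is $t_1$-attainable for some $t_1$. Put $\ell=t_1+t_2$ and $\rho=5r\ell$.

Write $\Pi_{t_1,\ell}(x,y)=\xi_{t_1,x}\Pi'(x,y)$, where $\Pi'$ does not involve $\xi_{t_1,\cdot}$. We say that $(0,o)$ is \emph{marked} if
\begin{enumerate}
\item[(i)] $\xi_{0,x}=0$ for $0<|x|\le2r\ell$;
\item[(ii)] $\xi'_{\ell-1,x}=0$ for $x\notin S$ with $|x|\le r\ell$;
\item[(iii)] $c_{s,y}=\Pi_{0,t_1}(o,s+y)\,\Pi'(s+y,s)$ has modulus at least $a$ for all $s\in S$, $y\in Y$.
\end{enumerate}
These three events are independent, and so are the vectors $\Pi'(\cdot,s)$, $s\in S$. Hence the mark has a probability $\pi>0$ if $a>0$ is small. Under \eqref{gap} we can and do take $a=1$.

The variables $\xi_{t_1,x}$, $x\in S+Y$, are called the \emph{hidden variables} of $(0,o)$. If $(0,o)$ is marked, then for every vector $f$,
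\begin{equation}\label{gadget}
f\Pi_{0,\ell}=f'+f_o\sum_{s\in S}\Xi_s\delta_s,\qquad \Xi_s=\sum_{y\in Y}c_{s,y}\,\xi_{t_1,s+y},
\end{equation}
where $f'$ does not depend on the hidden variables. Indeed, (i) gives $(f\Pi_{0,t_1})_{s+y}=f_o\Pi_{0,t_1}(o,s+y)$. By (ii) and the spacing of $S$, the vector $\Pi'(s+y,\cdot)$ is supported at $s$. Note also that the sets $s+Y$, $s\in S$, are disjoint.

\emph{From now on, time is measured in units of $\ell$ steps.} Thus $M_n$ and $\Pi_{m,n}$ stand for $M_{n\ell}$ and $\Pi_{m\ell,n\ell}$. This is harmless for the theorems, since one step multiplies the mass by at most a constant. \emph{Layer $n$} consists of the variables used between the new times $n$ and $n+1$, and $\cF_n$ is generated by the layers before $n$.

The mark at $(n,x)$ and its hidden variables $H_{n,x}$ are defined by translation. The mark depends only on variables of layer $n$ within distance $2r\ell$ of $x$, and it does not depend on the hidden variables of any point. An event or random variable is \emph{blind at $(n,x)$} if it is unaffected by changes of $H_{n,x}$.

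The \emph{cloud} of $(m,x)$ is given by $F^{m,x}_m=\{x\}$ and
\[
F_n^{m,x}=\bigcup_{s\in S}\supp\Pi_{m+1,n}(x+s,\cdot),\qquad n>m.
\]
We abbreviate $F=F^{0,o}$. The set $F_n^{m,x}$ depends only on the layers strictly between $m$ and $n$. Every point of $F_{n+1}^{m,x}$ is within $r\ell$ of a point of $F_n^{m,x}$. To $z\in F_n^{m,x}$, $n>m$, we attach the \emph{weight}
\[
W=2a\max_{s\in S}|\Pi_{m+1,n}(x+s,z)|>0.
\]
Under \eqref{gap} we have $W\ge2$. If in addition $(m,x)$ is marked, we call $(m,x)\to(n,z)$ a \emph{link}. For a solution $M$ started at or before time $m$, the link is \emph{spoiled} if $|M_{n,z}|<W|M_{m,x}|$.

\begin{prop}\label{link}
\begin{enumerate}
\item[(a)] If $(m,x)$ is marked and $n>m$, then a change of $H_{m,x}$ affects $M_n$ only on $F_n^{m,x}$.
\item[(b)] Given all variables other than $H_{m,x}$, a link $(m,x)\to(n,z)$ is spoiled with probability at most $\eps$.
\item[(c)] Fix points $(n_i,x_i)$, $0\le i\le k$, with $n_0\ge1$. Let $E$ be an event which is blind at $(n_i,x_i)$ for $i<k$, and on which $x_0\in F_{n_0}$ and $(n_0,x_0)\to\dots\to(n_k,x_k)$ are links. Then
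\[
P(E\cap\{x_k\notin F_{n_k}\})\le k\eps P(E).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is immediate from \eqref{gadget}. For (b), take $s$ attaining the maximum in $W$, condition also on the hidden variables not occurring in $\Xi_s$, and use \eqref{LO}. For (c), take the first $s\in S$ with $\Pi_{1,n_0}(s,x_0)\neq0$, and let $M_n=\Pi_{1,n}(s,\cdot)$. If $x_k\notin F_{n_k}$, one of the $k$ links is spoiled, and (b) applies to each of them.
\end{proof}

Let $\phi(x)$ be a coordinate of $x$ for which $\phi(e)\ne0$. The \emph{width} of a set is the diameter of its image under $\phi$. A point $(n,z)$ is \emph{within $h$ of slope $v$} if $|\phi(z)-vn|\le h$. All slopes below lie in $[-r\ell,r\ell]$. So in one unit of time, the width of a cloud and its largest deviation from a slope increase by at most $\rho$. Let $\sigma(h)$ be the first $n\ge1$ at which $F_n$ contains two marked points whose $\phi$-coordinates differ by at least $h$.

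\begin{prop}\label{cloud}
There is an integer $K$ such that the following hold.
\begin{enumerate}
\item[(a)] $F$ survives, that is, is never empty, with probability at least $1-\eps$.
\item[(b)] For $n\ge K$, $F_n$ contains a marked point with probability at least $1-2\eps$.
\item[(c)] Suppose that at certain times $n$ one selects, without using layer $n$ or later layers, either one point or two points more than $\rho$ apart. The probability that at least $K$ selections are made and each of the first $K$ contains an unmarked point is at most $\eps$.
\item[(d)] For every $h$, $\sigma(h)<\infty$ almost surely on the event that $F$ survives.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is \eqref{surv}. As in Proposition~\ref{attain}, the size of $F_n$ tends to infinity on survival. The marks at time $n$ are independent of $\cF_n$, and marks more than $\rho$ apart are independent. This gives (b), and also (c) once $(1-\pi^2)^K\le\eps$.

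For (d), Proposition~\ref{attain} provides an attainable pair of width more than $h+\rho$. By \eqref{rule} we may assume that it takes a multiple of $\ell$ original steps. Given $z\in F_n$, we can empty all other sites in a large ball around $z$, produce this pair from $z$, and mark both of its points. This has conditional probability bounded below, so L\'evy's zero-one law gives (d).
\end{proof}

\subsection{Moves}
Let $v$ be a slope, $h>0$ and $t\in\N$. The \emph{$(v,h,t)$-move} from $(0,o)$ follows $F$ until the first time $\tau\ge1$ at which it contains a marked point $z$ with
\[
|\phi(z)-v\tau|>h\quad\text{or}\quad\tau>t.
\]
It ends at the lexicographically first such point, and its displacement is $X=\phi(z)$. It \emph{succeeds} if $\tau\le t+K$ and $F$ stays within $h+K\rho$ of slope $v$ up to time $\tau$. Select a point of the cloud satisfying the displayed condition whenever there is one. Proposition~\ref{cloud}(a) and (c) then show that the move fails with probability at most $2\eps$. We write $\bar P$ and $\bar E$ for probability and expectation given success.

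Moves from other points are defined by translation. A move is local in the following sense. Stop following the cloud as soon as failure is certain. Then the move reads only variables within $2r\ell$ of the cloud, in layers after its starting time. A successful move reads nothing after its last layer, and in that layer it reads only marks. Consequently, successive moves are independent, and the event that they end at prescribed points is blind at those points.

In what follows $R$ is a large real number. The statement that something holds \emph{for small $\eps$ and large $R$} means this: the threshold for $\eps$ depends only on the parameters named in the statement, while that for $R$ may depend on everything chosen so far.

We first balance the drift. Let $\Theta$ be an independent uniform variable on $[0,1]$. Let $\tau^*$ be the first $n\ge1$ at which $F_n$ has a marked point $z$ with $|\phi(z)-vn|>R+\Theta$. By Proposition~\ref{cloud}(d), $\tau^*<\infty$ almost surely if $F$ survives. Let $E_\pm$ be the event that $\tau^*<\infty$ and $\pm(\phi(z)-v\tau^*)>0$ for the first such $z$.

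For fixed $v$, the outcome is almost surely decided by finitely many strict inequalities. So $P(E_\pm)$ is continuous in $v$. Since $P(E_+)=0$ at $v=r\ell$ and $P(E_-)=0$ at $v=-r\ell$, we can fix $v=v(R)$ with
\begin{equation}\label{balance}
P(E_+)=P(E_-)\le1/2.
\end{equation}
With $b=1000$ and $\sigma_R=\sigma(bR)$, define the \emph{travel time} and the \emph{splitting time} by
\begin{align*}
T=T(R)&=\min\{t:P(\tau^*\le t)\ge9/10\},\\
D=D(R)&=\min\{t:P(\sigma_R\le t)\ge1/50\}.
\end{align*}
Both are finite, and both tend to infinity with $R$ since clouds have bounded speed.

The \emph{basic move} is the $(v,R+\Theta,T)$-move, with a fresh $\Theta$ each time it is used. Put
\[
w=\bar EX/\bar E\tau,\qquad\chi=X-w\tau.
\]
For large $R$, the basic move reads only variables within $2R$ of slope $v$, up to time $2T$. Since $P(\tau^*\ge T)\ge1/10$, we have $\bar P(\tau\ge T)\ge1/20$. Hence $|w-v|\le40R/T$, and everything read by the move is within $100R$ of slope $w$. Moreover,
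\begin{equation}\label{chi}
\bar E\chi=0,\qquad|\chi|\le100R,\qquad\bar E\chi^2\ge R^2/3.
\end{equation}
For the last bound, suppose for instance that $w\ge v$. By \eqref{balance}, the event $E_-\cap\{\tau^*\le T\}$ has probability at least $2/5$, and on it a successful move has $\chi<-R$.

The next proposition says that the cloud is at most diffusive until it splits.

\begin{prop}\label{confine}
There is an absolute constant $C_1\ge b$ with the following property. Let $N\ge1$ be an integer. For small $\eps$ and large $R$, with probability at least $99/100$, the cloud $F$ stays within $C_1\sqrt NR$ of slope $w$ up to time $\sigma_R\wedge NT$.
\end{prop}

\begin{proof}
Make $J$ successive basic moves from $(n_0,x_0)=(0,o)$, stopping at a failure, and call their endpoints $(n_i,x_i)$. Take $J$ to be a large absolute multiple of $N$. By $\bar P(\tau\ge T)\ge1/20$, \eqref{chi} and Kolmogorov's inequality, the following event $E$ has probability at least $0.998-2J\eps$: all moves succeed, $n_J>NT$, and the cloud of the move in progress is always within $C\sqrt NR$ of slope $w$. Here $C$ is absolute.

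These clouds need not be contained in $F$, so we introduce
\[
U_n^i=\bigcup_{j\ge i,\ n_j<n}F_n^{n_j,x_j},\qquad U_n=U_n^0\supset F_n\quad(n\ge1).
\]
Given the endpoints, each $U_n^i$ is blind at every $(n_j,x_j)$, $j\ge1$. Indeed, a change of $H_{n_j,x_j}$ does not affect the clouds of index at least $j$. By Proposition~\ref{link}(a), it affects those of smaller index only inside the cloud of index $j$.

Let $\sigma'\le\sigma_R$ be the first time at which $U$ contains two marked points whose $\phi$-coordinates differ by at least $bR$. If $\sigma'<\infty$, take the first such pair. For each of its points $z$, take the largest $i$ with $z\in U^i_{\sigma'}$, so that $z\in F_{\sigma'}^{n_i,x_i}$. The event that the endpoints, $\sigma'$, the pair and the two indices take prescribed values is blind at the endpoints. Summing Proposition~\ref{link}(c) over these values, we see that both points lie in $F_{\sigma'}$ except with probability $2J\eps$. Thus
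\[
P(\sigma'\ne\sigma_R)\le2J\eps.
\]

By Proposition~\ref{cloud}(c), except with probability $\eps$, there are at most $K$ times $n\le\sigma'$ at which $U_n$ has width at least $bR$. On $E$, at all other times $n\le\sigma'\wedge NT$, the set $F_n$ is within $(C\sqrt N+b)R$ of slope $w$, because $U_n$ contains the nonempty cloud of the move in progress. The exceptional times add at most $K\rho\le R$ to this bound.
\end{proof}

\subsection{Existence of two velocities}
We now compare the growth of $T(R)$ with that of $D(R)$.

\begin{prop}\label{scales}
There is an absolute constant $C_2$ with the following property. Let $N\ge1$ be an integer and $\Lambda=4C_1\sqrt N$. There is $C(N)$, depending only on $N$, such that for small $\eps$ and large $R$,
\begin{enumerate}
\item[(a)] if $D(R)>NT(R)$, then $T(\Lambda R)\ge NT(R)/2$;
\item[(b)] $D(\Lambda R)\le C_2\Lambda D(R)+C(N)T(R)$.
\end{enumerate}
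\end{prop}

\begin{proof}
(a) Put $h=C_1\sqrt NR$, $t=NT(R)$ and $v'=v(\Lambda R)$, and note that $\Lambda R=4h$. By Proposition~\ref{confine} and the definition of $D$, with probability at least $0.97$ the cloud stays within $h$ of slope $w$ up to time $t$.

Suppose that $(w-v')t>6h$. On this event $\phi(z)-v'n\ge-h$ for all $z\in F_n$, $n\le t$, and $\phi(z)-v't>5h$ for all $z\in F_t$. By Proposition~\ref{cloud}(b), the event $E_+$ at scale $\Lambda R$ then has probability at least $0.97-2\eps$, contrary to \eqref{balance}. The opposite case is the same, so $|w-v'|t\le6h$. Therefore, with probability at least $0.97$, the cloud stays within $4h$ of slope $v'$ up to time $t/2$. This gives $T(\Lambda R)>t/2$.

(b) Starting from $(0,o)$, we make repeated attempts to produce two distant points. An attempt has two phases.

In the first phase, follow the cloud of the current point for at most $D$ units of time, until it contains two marked points whose $\phi$-coordinates differ by at least $bR$. This happens with probability at least $1/50$. If it does not happen, begin the next attempt from a marked point of the cloud at the end of the $D$ units. The probability that there is no such point is at most $2\eps$, and we count this as a failed move.

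In the second phase, run two sequences of basic moves from the two marked points. Always advance the sequence whose current time is earlier, with a fixed rule for ties. Let $Z$ be the value of $\phi(x)-wn$ at the current point $(n,x)$ of the right sequence, minus its value for the left one. Initially $Z\ge bR$. Stop when $Z\le bR/2$, when $Z\ge(2b\Lambda+200)R$, or after $J$ moves. In the second case the attempt is \emph{won}. Otherwise, begin the next attempt from the current point with the later time.

We check that the two sequences do not interact. The last move of either sequence started no later than the current time of the other. Hence the only earlier move that can share a layer with a new move is the last move of the other sequence. In terms of $\phi(x)-wn$, that move read variables within $200R$ of its endpoint, and the new move reads variables within $100R$ of its starting point. As $Z>500R$, the two regions are at least $200R$ apart. So each move is independent of the outcomes before it. The same observation shows that, in the layer of a chosen endpoint, the only move that reads near it is the one which ends there, and that move reads only marks. Thus every possible outcome of the whole scheme is blind at its chosen endpoints.

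Ignore failed moves for the moment, that is, draw each basic move from $\bar P$. By \eqref{chi}, $Z$ is a martingale with increments bounded by $100R$ and conditional variances at least $R^2/3$. If there were no limit on the number of moves, optional stopping would show that the upper threshold is reached first with probability at least
\[
\frac{b/2}{2b\Lambda+300}\ge\frac1{5\Lambda},
\]
and that the mean number of moves is at most $3(2b\Lambda+300)^2$. So for a suitable $J=J(N)$, each attempt is won with conditional probability at least $1/(300\Lambda)$. Allow $I=\lceil300\Lambda\rceil$ attempts. Some move fails with probability at most $2I(J+1)\eps$. For small $\eps$, therefore, an attempt is won by time $I(D+2JT)$ with probability at least $1/2$.

When an attempt is won, let $(n,x)$ be the current point with the earlier time. The other sequence has a point $(n,x')$ which is either its current point or lies in the cloud of its last move. We take the first such point. Then $|\phi(x)-\phi(x')|\ge2b\Lambda R$. By blindness and Proposition~\ref{link}(c), both $x$ and $x'$ lie in $F_n$ except with probability $2I(J+1)\eps$.

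If $F_n$ has width at least $2b\Lambda R$ and $R$ is large, then $F$ had width at least $b\Lambda R$ at $K$ times up to $n$. By Proposition~\ref{cloud}(c), we then have $\sigma_{\Lambda R}\le n$ except with probability $\eps$. Altogether,
\[
P\big(\sigma_{\Lambda R}\le I(D+2JT)\big)\ge1/50
\]
for small $\eps$, which proves (b).
\end{proof}

\begin{prop}\label{steer}
There is an absolute integer constant $C_3\geq1$ such that the following holds for all $\eps$ below an absolute constant. There are $h$ and $t\in\N$, both as large as we wish, a slope $w$, and two moves, labelled $+$ and $-$, with a common duration $\tau$ and a common event of success, such that:
\begin{enumerate}
\item[(a)] they are local in the sense above, end at marked points, use no extra randomness, and fail with probability at most $2\eps$;
\item[(b)] on success, $\tau\le2t$ and $F$ stays within $2h$ of slope $w$ up to time $\tau$;
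\item[(c)] $\bar E\tau\ge t/C_3$, and the displacements satisfy $\bar EX^+-\bar EX^-\ge h/C_3$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an absolute $N$ with $C_2\Lambda+1\le N/4$, and an integer $N_0\ge\max(N,C(N))$. Suppose that $D(R)>N_0T(R)$ for all large $R$. Then Proposition~\ref{scales} gives
\[
\frac{D(\Lambda R)}{T(\Lambda R)}\le\frac12\,\frac{D(R)}{T(R)}
\]
for all large $R$, which is absurd upon iteration. Hence there are arbitrarily large $R$ with $D(R)\le N_0T(R)$. For such an $R$, put $h=C_1\sqrt{N_0}R$ and $t=N_0T$.

Run the $(w,h,t)$-move, but stop at time $\sigma_R$ if this comes no later than its end. In that case the $+$ move ends at a marked point of $F_{\sigma_R}$ with maximal $\phi$, and the $-$ move at one with minimal $\phi$. Otherwise both end where the $(w,h,t)$-move does. Success is defined as before, with the new duration. Then (a) and (b) hold for large $R$, and $X^+\ge X^-$.

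By Proposition~\ref{confine}, with probability at least $1/50-1/100$ we have $\sigma_R\le t$ and $F$ stays within $h$ of slope $w$ up to time $\sigma_R$. On this event the moves succeed and $X^+-X^-\ge bR$. Hence $\bar EX^+-\bar EX^-\ge10R$.

Finally, with probability at least $1/10-2\eps$, the basic move succeeds and lasts at least $T$. Up to time $T$, the cloud then has width at most $4R$ and stays within $100R\le h$ of slope $w$. So the new moves also last at least $T$, and $\bar E\tau\ge(1/10-4\eps)T\ge T/20$.
\end{proof}

\subsection{Comparison with oriented percolation}
We next assemble the moves into steps of a fixed duration. Put $\delta=24^{-24}/3$.

\begin{prop}\label{block}
One can choose $\eps$, an integer $L$, a slope $\bar w$, and numbers $\Delta\ge\rho$ and $\lambda>0$, with $\lambda=2$ under \eqref{gap}, so that the following holds. For each $g\in[-2\Delta,2\Delta]$ there is a procedure which fails with probability at most $\delta$, and otherwise produces points $(n_i,x_i)$, $0\le i\le k$, with $0=n_0<\dots<n_k=L$, $x_0=o$ and $k\eps\le\delta$, such that:
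\begin{enumerate}
\item[(a)] each $x_{i+1}$ is a marked point of $F_{n_{i+1}}^{n_i,x_i}$, and the product of the $k$ weights is at least $\lambda$;
\item[(b)] $|\phi(x_k)-\bar wL-g|\le\Delta$;
\item[(c)] $F_n^{n_i,x_i}$ is within $3\Delta$ of slope $\bar w$ for $n_i\le n\le n_{i+1}$.
\end{enumerate}
The outcome and the weights depend only on variables of the layers $1,\dots,L$ within $4\Delta$ of slope $\bar w$, and are blind at the points produced.
\end{prop}

\begin{proof}
Take the moves of Proposition~\ref{steer} and put $w^\pm=\bar EX^\pm/\bar E\tau$. Then
\[
|w^\pm-w|\le\frac{2C_3h}{t},\qquad w^+-w^-\ge\frac{h}{2C_3t}.
\]
For a large integer $N$, set
\[
L=Nt,\qquad\bar w=\frac{w^++w^-}2,\qquad\Delta=\frac{(w^+-w^-)L}{4}\ge\frac{Nh}{8C_3}.
\]
There is $L_1\in[0,L]$ such that the broken line from the origin with slope $w^+$ before $L_1$ and slope $w^-$ afterwards has height $\bar wL+g$ at time $L$. On $[0,L]$ it stays within $2\Delta$ of slope $\bar w$.

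Make $+$ moves while the current time is less than $L_1$, and $-$ moves afterwards. Once the last endpoint with time at most $L-K$ has been reached, follow its cloud up to time $L$ and choose the first marked point there. Declare failure if one of these moves has failed by time $L-K$, if more than $2C_3N$ moves are begun, or if (a), (b) or (c) is violated. Stop reading as soon as failure is certain. The last sentence of the proposition then follows from the locality of moves.

To bound the probability of failure, imagine that $2C_3N$ moves are carried out in full, all successfully. Their durations are independent, at most $2t$, and of mean at least $t/C_3$. So their sum exceeds $L$ except with probability $8C_3/N$. The partial sums of the variables $X^\pm-w^\pm\tau$ form a martingale with increments bounded by $6C_3h$. By Doob's inequality it stays below $N^{3/4}h$ in absolute value, except with probability $72C_3^3N^{-1/2}$.

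In that case the cloud in progress stays within $(N^{3/4}+14C_3)h$ of the broken line up to time $L-K$. Fix an absolute $N$ so large that this distance is at most $\Delta/2$ and the two exceptional probabilities add up to at most $\delta/4$. Taking $h,t$ large ensures $L>K$ and $K\rho\le\Delta/2$, and then (b) and (c) hold.

Some move fails with probability at most $4C_3N\eps$. By Proposition~\ref{cloud}(b) and a union bound, the same bound holds for the probability that some starting point with time at most $L-K$ has no marked point in its cloud at time $L$. We fix $\eps$ so that Proposition~\ref{steer} applies and $8C_3N\eps\le\delta/4$. There is no circularity, since $C_3$ and $N$ are absolute.

Under \eqref{gap}, the product of the weights is at least $2$. In general it is positive, and the sequence of moves depends on $g$ only through the integer $\lceil L_1\rceil$. So there is $\lambda>0$ such that, for every $g$, a product smaller than $\lambda$ occurs with probability at most $\delta/2$.
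\end{proof}

Let $\|\cdot\|$ be the sup norm on $\C^{\Z^d}$ and put $G_n=\log\|M_n\|$. By \eqref{range}, there is a constant $\beta>0$ with
\begin{equation}\label{up}
G_{n+1}\le G_n+\beta.
\end{equation}

\begin{prop}\label{trial}
There are $\kappa\in\R$ and $c,C>0$, with $\kappa>0$ under \eqref{gap}, such that for every finitely supported $M_0\ne0$ there is an $(\cF_n)$-stopping time $\zeta\ge1$ satisfying
\[
P(\zeta=\infty)\ge c,\qquad P(n\le\zeta<\infty)\le Ce^{-cn},
\]
and $G_n\ge G_0+\kappa n-C$ for all $n$ on $\{\zeta=\infty\}$.
\end{prop}

\begin{proof}
By translation, assume $|M_{0,o}|=\|M_0\|$. Consider the sites $(k,j)\in\N\times\Z$ with $k+j$ even, with edges from $(k,j)$ to $(k+1,j\pm1)$. We recursively declare some sites \emph{active}. Each active site has a representative $x$ such that $(kL,x)$ is marked and
\begin{equation}\label{rep}
|\phi(x)-\bar wkL-j\Delta|\le\Delta,\qquad|M_{kL,x}|\ge\lambda^k\|M_0\|.
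\end{equation}
At level $0$, only $(0,0)$ can be active. It is active, with representative $o$, if $(0,o)$ is marked.

Let $(k,j)$ be active with representative $x$, and let $j'=j\pm1$. Run the procedure of Proposition~\ref{block} from $(kL,x)$, with $g=\bar wkL+j'\Delta-\phi(x)$. The edge to $(k+1,j')$ is \emph{open} if the procedure does not fail and none of its links is spoiled for $M$. In that case $(k+1,j')$ is active, and the endpoint of the procedure satisfies \eqref{rep} for it. This endpoint is its representative, with priority to the left edge if there are two. Edges leaving inactive sites are declared open, but activate nothing.

Let $\cG_k$ be generated by $\cF_{kL}$ and the marks at time $kL$. The active sites up to level $k$, their representatives, and the states of the edges below level $k$ are $\cG_k$-measurable. We claim that for $m$ edges leaving sites of level $k$ whose coordinates $j$ are at least $12$ apart,
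\begin{equation}\label{closed}
P(\text{all }m\text{ edges are closed}\mid\cG_k)\le(2\delta)^m.
\end{equation}

We may assume that these sites are active. The $m$ procedures read variables in slabs at least $2\Delta$ apart, so their outcomes are conditionally independent. Whether a link is spoiled is not a local matter, and we handle this by ordering the links. Condition on $\cG_k$ and on the outcomes. Pick one link from each of the $m'$ procedures that did not fail. Among these links, let $(n,x)\to(n',z)$ have the latest final time $n'$.

Up to time $n'$, the cloud of $(n,x)$ lies in its own slab. By Proposition~\ref{link}(a), the events that the other picked links are spoiled are therefore blind at $(n,x)$. So is everything we conditioned on. By Proposition~\ref{link}(b), this link is spoiled with conditional probability at most $\eps$, even given those events. By induction, all picked links are spoiled with probability at most $\eps^{m'}$. There are at most $(\delta/\eps)^{m'}$ ways to pick the links. Thus the left-hand side of \eqref{closed} is at most $E[\delta^{m'}\mid\cG_k]\le(2\delta)^m$, as claimed.

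In any set of edges leaving one level, at least one twelfth are separated as in \eqref{closed}. Hence any $m$ given edges are all closed with probability at most $(3\delta)^{m/12}$, conditionally on $\cG_0$. We keep the spare factor for later use.

We now apply the contour argument (cf.\ Section~10 of~\cite{Dur84}). If $(0,0)$ is active, the active sites form its open cluster. If this cluster is finite and reaches level $k$, its outer boundary is a dual circuit of some length $n>k$. Half of the $n$ edges crossing the circuit point outwards, and these are closed. There are at most $n3^n\le6^n$ such circuits. So, given that $(0,0)$ is active, this event has probability at most
\[
\sum_{n>k}6^n(3\delta)^{n/24}=\sum_{n>k}4^{-n}\le2^{-k-1}.
\]

Let $\zeta=kL+1$ if $k$ is the first level without active sites, and $\zeta=\infty$ if there is no such level. Then $P(\zeta=\infty)\ge\pi/2$ and the tail bound holds. On $\{\zeta=\infty\}$, \eqref{rep} and \eqref{up} give the last assertion with $\kappa=L^{-1}\log\lambda$.
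\end{proof}

\subsection{Proof of the theorems}
Fix a time $m$ and apply Proposition~\ref{trial} to the state $M_m$. Call this a trial. If the trial ends at a finite time, start a new one from the state at that time, and so on. Let $\zeta_m^*$ be the time at which an infinite trial starts, or at which no trial can start because the state is zero.

For small $s>0$ we have $E[e^{s\zeta};\zeta<\infty]\le1-c/2$, uniformly in the initial state. Summing over the number of finite trials and using the strong Markov property, we obtain, with new constants,
\begin{equation}\label{restart}
P(\zeta_m^*>m+k\mid\cF_m)\le Ce^{-ck}.
\end{equation}
If $\zeta_m^*\le n$ and $M_n\neq0$, then an infinite trial has started at time $\zeta_m^*$, and in particular $\cS$ occurs. With $m=0$ this proves \eqref{tail}.

Under the hypotheses of Theorem~\ref{positive}, every nonzero state has norm at least $1$. So $G_n\ge\kappa n/2-C$ on $\{\zeta^*_0\le n/2,\ M_n\ne0\}$, and this proves \eqref{lower}.

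It remains to prove \eqref{limit} with a rate that is at least $\kappa$. Since the support of $M_n$ grows polynomially, we may replace $\log|M_n|$ by $G_n$. We first control the drops of $G_n$. For $1\le k\le n$ and a constant $C_4$, let
\[
E_{n,k}=\Big\{M_n\ne0,\ \min_{0\le j\le k}G_{n+j}<G_n-C_4k\Big\}.
\]

\begin{prop}\label{drops}
If $C_4$ is large, there are constants $c,C,C_5>0$ such that almost surely:
\begin{enumerate}
\item[(a)] for each $k$, the set of $n$ for which $E_{n,k}$ occurs has upper density at most $Ce^{-ck}$;
\item[(b)] on $\cS$, the drops $d_n=(G_n-G_{n+1})^+$ satisfy
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}d_n^2\le C_5.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $M_n\neq0$ and that $m=\zeta^*_{n-k}\le n$. For $0\le j\le k$, Proposition~\ref{trial} and \eqref{up} give
\[
G_{n+j}\ge G_m-2|\kappa|k-C\ge G_n-(\beta+2|\kappa|+C)k.
\]
Hence, for large $C_4$, \eqref{restart} yields $P(E_{n,k}\mid\cF_{n-k})\le Ce^{-ck}$.

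Since $E_{n,k}\in\cF_{n+k}$, we can apply Azuma's inequality along each residue class of $n$ modulo $2k$. It shows that
\begin{equation}\label{count}
\sum_{n=k}^N1_{E_{n,k}}\le Ce^{-ck}N+N^{3/4}
\end{equation}
except with probability $2k\exp(-\sqrt N/(8k^2))$. Put $k_N=\lceil(\log N)^2\rceil$. By the Borel--Cantelli lemma, almost surely for all large $N$, \eqref{count} holds for all $k\le k_N$ and $E_{N,k_N}$ does not occur. This gives (a). On $\cS$, for all large $n$, it also gives $d_n\le C_4k_n$, and therefore
\[
d_n^2\le C_4^2\Big(1+\sum_{k\le k_n}(2k+1)1_{E_{n,k}}\Big).
\]
Summing over $n$ and using \eqref{count} proves (b).
\end{proof}

\begin{proof}[Proof of \eqref{limit}]
Let $\alpha$ be the essential supremum of $\limsup_nG_n/n$ for $M_0=\delta_o$. By Proposition~\ref{trial} and \eqref{up}, $\kappa\le\alpha\le\beta$. By linearity and translation invariance, $\limsup_nG_n/n\le\alpha$ almost surely for every $M_0$. We prove the matching lower bound. Fix $\gamma<\gamma'<\alpha$.

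We claim that there is $c'>0$ such that for every $t\geq 1$ there is $t'>t$ with
\begin{equation}\label{chance}
P(G_s\ge G_0+\gamma's-\log2\text{ for some }s\in[t,t'])\ge c'
\end{equation}
for all $M_0\ne0$. By the definition of $\alpha$, there is $c''>0$ such that for every $t$, and a suitable $t'$,
\[
P(\|\Pi_{0,s}(o,\cdot)\|\ge e^{\gamma's}\text{ for some }s\in[t,t'])\ge c''.
\]
Assume $|M_{0,o}|=\|M_0\|$, and condition on all variables except the first factor $\xi_{0,o}$ at the origin. The two values of $M_s$ corresponding to $\xi_{0,o}=1$ and $\xi_{0,o}=0$ differ by $M_{0,o}\Pi_{0,s}(o,\cdot)$, evaluated at $\xi_{0,o}=1$. One of them has at least half the norm of this difference. Hence \eqref{chance} holds with $c'=c''\min(q,1-q)$.

Let $\varrho>0$. Choose integers $J$ and $t_0\ge1$ with
\[
(1-c')^J+\sum_{k\ge t_0}Ce^{-ck}\le\varrho,
\]
where $c,C$ are as in Proposition~\ref{drops}. Given $t_j$, choose $t$ so large that
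\begin{equation}\label{choice}
\gamma's-\log2-C_4t_j\ge\gamma(t_j+s)\quad\text{for all }s\ge t,
\end{equation}
and put $t_{j+1}=t_j+t'$. We say that \emph{stage $j$ after $n$ is won} if the event in \eqref{chance}, with these $t,t'$, occurs for the process restarted from $M_{n+t_j}$.

Let $V_n\in\cF_{n+t_J}$ be the event that $M_{n+t_J}\ne0$ and none of the stages $0,\dots,J-1$ after $n$ is won. By the Markov property, $P(V_n\mid\cF_n)\le(1-c')^J$. As in \eqref{count}, the set of $n$ for which $V_n$ occurs has upper density at most $(1-c')^J$ almost surely.

From now on we work on $\cS$. Call $n$ \emph{good} if $G_{n+s}\ge G_n+\gamma s$ for some $1\le s\le t_J$, and \emph{bad} otherwise. By \eqref{choice}, a time $n\ge t_J$ is good unless $V_n$ or one of the events $E_{n,t_j}$, $j<J$, occurs. So the bad times have upper density at most $\varrho$.

Start at time $0$. From a good time $n$, jump to a time $n+s$ as in the definition. From a bad time, advance by one. Stop on reaching a time $N'\ge N$, so that $N'\le N+t_J$. Adding the increments and using \eqref{up}, we get
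\[
G_N+\beta t_J\ge G_{N'}\ge G_0+\gamma N'-\sum_{n<N,\ n\text{ bad}}(d_n+|\gamma|).
\]
By the Cauchy--Schwarz inequality and Proposition~\ref{drops}(b),
\[
\liminf_{N\to\infty}\frac{G_N}{N}\ge\gamma-|\gamma|\varrho-\sqrt{C_5\varrho}.
\]
The constant $C_5$ does not depend on $\varrho$. Letting $\varrho\downarrow0$ and then $\gamma\uparrow\alpha$ along sequences shows that $G_N/N\to\alpha$ almost surely on $\cS$.

In the original time scale the rate is $\alpha/\ell\ge\kappa/\ell$, which is positive under \eqref{gap}. This completes the proofs of Theorems~\ref{main} and~\ref{positive}.
\end{proof}

\section{Applications}\label{application}

\subsection{Signed linear stochastic evolutions and their duals}
In the terminology of~\cite{Yos08}, a linear stochastic evolution (LSE) is a chain $N_{n+1}=N_nB_n$ in which the $B_n$ are independent copies of a translation invariant matrix of finite range with independent columns. For the dual process (DLSE), the rows are independent instead. We allow complex entries.

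\begin{cor}\label{LSE}
Consider an LSE, respectively a DLSE, with bounded complex entries, in which a column, respectively a row, vanishes with positive probability. If the process started from $\delta_o$ survives with positive probability, then the conclusions of Theorem~\ref{main} hold. If moreover the entries satisfy \eqref{gap}, then so do those of Theorem~\ref{positive}.
\end{cor}

\begin{proof}
For $p<1$ close to one, the law of a row of the DLSE is a mixture of the zero row, with weight $1-p$, and another law. So $B_{n,x,y}$ can be realized as $\eta_{n,x}A_{n,x,y}$, which is \eqref{evol}.

For the LSE, write in the same way $B_{n,x,y}=A_{n,x,y}\eta_{n+1,y}$. The matrix $A_n$ has independent columns and finite range, so it satisfies \eqref{range}--\eqref{dep} for large $r$. The vectors $M_{n+1}=N_nA_n$ obey \eqref{evol} from time $1$ on, and $C^{-1}|M_{n+1}|\le|N_n|\le|M_n|$. Survival of $N$ implies $\theta>0$ by linearity, and we apply the theorems conditionally on $M_1$.
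\end{proof}

\noindent
{\it Example.} (Signed oriented percolation): Give each oriented bond from $(n,x)$ to $(n+1,y)$, with $x$ and $y$ nearest neighbours, an independent weight. The weight is $+1$ with probability $p_+$, is $-1$ with probability $p_-$, and is $0$ otherwise, where $p_++p_-<1$. Then $N_{n,x}$ is the number of positive open paths from $(0,o)$ to $(n,x)$ minus the number of negative ones. By Corollary~\ref{LSE}, in every dimension and for all such $p_\pm$, almost surely either all these differences vanish from some time on, or
\[
\sum_x|N_{n,x}|=e^{\alpha n+o(n)}
\]
with a nonrandom $\alpha>0$. The case $p_-=0$ is the path counting problem of~\cite{FY12,GGM17}. The same conclusion holds if all bonds carry independent signs and sites are removed with probability $1-p>0$, since this is of the form \eqref{evol}.

\subsection{Extinction at critical points}
In the presence of cancellations we do not know whether $\theta$ is monotone in $p$. Whatever the shape of the survival region, the next result shows that the system dies out on its boundary.

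\begin{cor}\label{critical}
Let $A^{(i)}$ and $A$ satisfy \eqref{range}--\eqref{dep} with a common $r$. Suppose that $p_i\to p\in(0,1)$, and that the law of any finite set of rows of $A^{(i)}$ converges in total variation to the corresponding law for $A$. Then the survival probabilities satisfy $\theta_i\to\theta$.
\end{cor}

\begin{proof}
For fixed $n$, the probability $P(M_n\ne0)$ converges as $i\to\infty$. It decreases to the survival probability as $n\to\infty$. This settles the case $\theta=0$.

If $\theta>0$, construct the marks and the procedures of Proposition~\ref{block} for the limit system, and use the same ones for the $i$-th system. As $g$ varies there are only finitely many distinct procedures, and each depends on finitely many variables. Hence for large $i$ they fail with probability at most $2\delta$, and a mark has probability at least $\pi/2$. The right-hand side of \eqref{LO} is at most $\eps$ for large $i$, so Proposition~\ref{link}(a) and (b) remain valid.

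The proof of Proposition~\ref{trial} now applies with $3\delta$ in place of $2\delta$ in \eqref{closed}, which is all that was used. Therefore \eqref{tail} holds with constants independent of large $i$. The convergence of $P(M_n\ne0)$ as $n\to\infty$ is thus uniform in large $i$, and $\theta_i\to\theta$ follows.
\end{proof}

For signed oriented percolation, the representation in Corollary~\ref{LSE} can be made with one value of $p$ in a neighbourhood of any given $(p_+,p_-)$. So the survival probability is continuous on $\{p_++p_-<1\}$, and it vanishes at every boundary point of the survival region in this set.

\end{document}
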